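\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{float}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\SetKwInput{KwCert}{Certificate}

\newcommand{\dQMA}{\mathbf{dQMA}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\SYM}{\mathsf{SYM}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ket}[1]{| #1 \rangle}
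\newcommand{\bra}[1]{\langle #1 |}

\begin{document}
\title{Distributed Quantum Proofs of Equality \\ Require Polynomial Size on Long Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study distributed quantum Merlin--Arthur protocols for checking that two $N$-bit strings, held at the ends of a path of length $r$, are equal. Fraigniaud, Le Gall, Nishimura and Paz \cite{FLNP21} showed that on short paths quantum certificates can be exponentially smaller than classical ones. The best known bounds on the certificate size are $\Omega(\log N)$ and $\min\{O(r\log N),\widetilde O(N^{2/3})\}$ \cite{JM26}, which leaves open whether the exponential saving survives on long paths.

We show that it does not. Some node needs $\Omega(\min\{\sqrt r,N^{1/3}\})$ qubits, even with entangled certificates, any constant number of rounds, and messages of unlimited size. In the other direction, we give a protocol with $O(\sqrt N)$ qubits per node for every $r$. It follows that the quantum certificate size of graph symmetry on $n$ nodes lies between $\Omega(\sqrt n)$ and $O(n\log n)$.
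\end{abstract}

\tableofcontents

\section{Introduction}
In local certification \cite{KKP10,GS16}, the nodes of a network verify a global claim with the help of an untrusted prover. Each node receives a certificate, talks briefly to its neighbors, and then accepts or rejects. A true claim should have certificates that make all nodes accept, and a false claim should be rejected by some node whatever the certificates are. The main complexity measure is the size of the largest certificate.

The basic hard problem in this area is \emph{Equality}, denoted $\EQ_N$. The two endpoints of a path of length $r$ hold strings $x,y\in\{0,1\}^N$, and the claim is that $x=y$. Classical certificates must have $\Omega(N)$ bits as soon as $r\ge3$, even if the verification is randomized \cite{FLNP21}. Lower bounds for graph properties are often proved by embedding this problem. A standard example is the $\Omega(n^2)$ bound for $\SYM$, the property that an $n$-node network has a nontrivial automorphism \cite{GS16}.

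Fraigniaud, Le Gall, Nishimura and Paz \cite{FLNP21} introduced \emph{distributed quantum Merlin--Arthur} ($\dQMA$) protocols, in which certificates and messages are quantum. Using quantum fingerprints \cite{BCWW01}, they certified $\EQ_N$ with $O(r^2\log N)$ qubits per node. This is an exponential saving, provided that the path is short.

Hasegawa, Kundu and Nishimura \cite{HKN24} proved the first lower bounds in this model. For certificates that may be entangled across nodes, they showed that the \emph{total} size of all certificates and messages is $\Omega(r+(\log N)^{1/4-\varepsilon})$. They also gave a protocol of total certificate size $\widetilde O(rN^{2/3})$, and asked whether the gap between the upper and lower bounds can be closed. The best current bounds are due to J\'auregui and Miyamoto.

\begin{theorem}[\cite{JM26}]\label{thm:jm}
For $r\ge3$, the optimal certificate size of a one-round $\dQMA$ protocol for $\EQ_N$ with completeness $1$ and soundness $1/3$ is $\Omega(\log N)$ and $O\bigl(\min\{r\log N,\ N^{2/3}(\log N)^{5/3}\}\bigr)$.
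\end{theorem}

They also certified $\SYM$ with $\widetilde O(n^{5/3})$ qubits. On long paths the two bounds in Theorem~\ref{thm:jm} are exponentially far apart. In particular, it remained possible that $O(\log N)$ qubits per node suffice at every distance.

\subsection{Our results}
Our main result rules this out. It applies to every function with a large fooling set (Definition~\ref{def:fooling}), including Equality, Greater-Than and Disjointness.

\begin{theorem}\label{thm:main}
Fix a number of rounds, a completeness $c$ and a soundness $\sigma<c$. If $f$ has a fooling set of size at least $2^N$, then every $\dQMA$ protocol for $f$ on a path of length $r$ has certificate size
\[
\Omega\bigl(\min\{\sqrt r,\ N^{1/3}\}\bigr).
\]
This holds with no restriction on the messages or on the certificates of the two endpoints.
\end{theorem}

Together with Theorem~\ref{thm:jm}, this determines the certificate size of Equality up to a polynomial: it is
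\[
\bigl(\log N+\min\{r,N\}\bigr)^{\Theta(1)}.
\]
Thus certificates of size polylogarithmic in $N$ exist if and only if $r$ is polylogarithmic in $N$. The same argument bounds the other resources of a protocol.

\begin{theorem}\label{thm:tradeoffs}
Let $f,c,\sigma$ be as in Theorem~\ref{thm:main}, and consider one-round protocols for $f$ on a path of length $r$.
\begin{enumerate}[(a)]
\item The total size of all certificates and messages is $\Omega(r\cdot\min\{\sqrt r,N^{1/3}\})$.
\item If the message size is $m$ and $r$ exceeds a suitable constant times $m^2$, then the certificate size is $\Omega(N/m^2)$.
\item Suppose instead that the completeness is $1$ and the soundness is $1-\delta$, where $\delta$ need not be constant. If certificates and messages have size at most $b$ and $N>16(b+1)r$, then $\delta=O((b+\log r)^2/r)$.
\end{enumerate}
\end{theorem}

For Equality with $m,b=\Theta(\log N)$, parts (b) and (c) are optimal up to a factor $O(\log^2N)$. Part (b) is matched by the classical protocol that gives $x$ to every node and compares neighbors by hashing. So with logarithmic messages, almost all of the quantum saving is already lost at distance $O(\log^2N)$. Part (c) is matched by a single run of the fingerprint protocol, which rejects with probability $\Omega(1/r)$ \cite{JM26}.

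We also improve the upper bound, from $\widetilde O(N^{2/3})$ to $O(\sqrt N)$. Our protocol solves a more general problem.

\begin{theorem}\label{thm:upper}
Suppose every node $v$ of a rooted tree holds a string $x_v\in\{0,1\}^N$. The claim $\bigoplus_v x_v=0$ has a one-round $\dQMA$ protocol with completeness $1$, soundness $1/3$, and certificates and messages of $O(\sqrt N)$ qubits. In particular, so does $\EQ_N$ on a path of any length.
\end{theorem}

\begin{corollary}\label{cor:sym}
On $n$-node networks, $\SYM$ has a one-round $\dQMA$ protocol with certificate size $O(n\log n)$. Every constant-round protocol for $\SYM$ has certificate size $\Omega(\sqrt n)$, and every one-round protocol with $O(\log n)$-qubit messages has certificate size $\Omega(n^2/\log^2n)$.
\end{corollary}

\subsection{Technical Overview}
The classical lower bound finds inputs $x\neq y$ whose certificates agree in the middle of the path, and glues the left half of one to the right half of the other. There are two obstacles to doing this quantumly. Entangled certificates have no halves, and $s$ qubits can hold doubly exponentially many states that are far apart, so a collision is only guaranteed when $s=O(\log N)$.

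We work with the \emph{acceptance operator} $A_{x,y}$, whose norm is the best acceptance probability on input $(x,y)$. Suppose that for some $t$ we can write
\begin{equation}\label{eq:goal}
A_{x,y}^{\,t}\approx\sum_{\alpha=1}^{D}L_\alpha(x)\otimes R_\alpha(y).
\end{equation}
The norms on accepted and rejected inputs differ by a factor $2^{\Omega(t)}$. If this factor exceeds a large enough power of $D$, a rank argument gives $N\le2\log D$. Cutting the path at an edge that carries $m$ qubits gives $D=2^{O(mt)}$, which is too large. Our aim is to use the length of the path to reach $D=2^{\varepsilon t}$ for a small constant $\varepsilon$.

\paragraph{Most edges are rarely needed.}
Fix a window of $\ell$ edges. The operator $A^t$ contains $t\ell$ tests located at these edges, and requires all of them to pass. An AND of $t\ell$ bits is approximated to error $2^{-\Theta(t)}$ by a polynomial of degree $O(t\sqrt\ell)$ \cite{KLS96,BCWZ99}. Tests from different factors of $A^t$ cannot be measured jointly, but a generating function shows that the approximation remains valid.

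In each monomial of this polynomial, some edge of the window is used only $O(t/\sqrt\ell)$ times. We cut the monomial at that edge, and then move the cut to the start of the window. With certificates of $s$ qubits, this gives roughly
\[
\log D\approx \frac{mt}{\sqrt\ell}+s\ell .
\]
Taking $\ell\approx m^2$ and $t\approx s\ell$, with large enough constants, yields $N=O(sm^2)$ whenever the window fits in the path.

The idea of lowering the degree and cutting each monomial at a rarely used edge comes from the one-dimensional area laws of Arad, Landau and Vazirani \cite{ALV12} and Arad, Kitaev, Landau and Vazirani \cite{AKLV13}. Small-error approximations of AND also play a role in the area law of Anshu, Arad and Gosset \cite{AAG22}. Here there is no spectral gap, and rejections may be correlated along the whole path. For this reason we approximate powers of the acceptance operator directly.

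\paragraph{Removing the bound on messages.}
Divide the path into blocks of constant length, and in each block ignore the verdicts of a few consecutive nodes at a random position. This changes the soundness only slightly. The remaining verdicts can be computed on short disjoint segments, so it suffices to send the certificates themselves. Hence we may assume $m=O(s)$, and so either $r=O(s^2)$ or $N=O(s^3)$.

\paragraph{The protocol.}
A prover can cheat in the fingerprint protocol by changing the fingerprint slowly along the path. As in \cite{JM26}, we prevent this by making the tests the terms of a gapped Hamiltonian. Their gap decreases with the length of the encoded string, whereas ours is an absolute constant.

We view the input as a matrix $X$ with $O(\sqrt N)$ rows and columns, and use the uniform superposition over the subspace $\{(a,Xa)\}$ as a certificate. Two copies of this state are invariant under all invertible linear combinations of the two vectors, and this is what neighbors test. A vector outside the subspace spreads to its neighbors under such combinations, so a discrepancy cannot be diluted. Formally, the gap comes from the expansion of a projective plane.

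\subsection{Discussion}
\paragraph{The exact exponent.}
We do not determine the exact polynomial. On long paths the certificate size of Equality lies between $N^{1/3}$ and $N^{1/2}$, and on short paths it lies between $\sqrt r$ and $r\log N$. Both gaps come from the requirement that the window have length about $m^2$. A version of Theorem~\ref{thm:window} for windows of length $O(m)$ would close both, up to a factor $\log N$.

\paragraph{On shared randomness.}
As in the protocols of \cite{FLNP21,HKN24,JM26}, the nodes use only private randomness. Theorem~\ref{thm:main} fails without this assumption. Given a shared random function $h$ with values in $\{0,1\}$, each endpoint could accept when $h$ vanishes on its input. This has completeness $1/2$ and soundness $1/4$, with no certificates at all.

\section{Preliminaries}
\subsection{Definitions}
Logarithms are in base $2$, and $\norm{\cdot}$ denotes the Euclidean norm of a vector or the operator norm of a matrix. All registers are finite-dimensional.

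\begin{definition}[\cite{FLNP21}]
In a $\nu$-round $\dQMA$ protocol, each node has a certificate register, and the prover supplies an arbitrary joint state of these registers. In each round, every node applies a local quantum operation and sends a register to each neighbor. Finally, every node makes a local measurement and accepts or rejects. The nodes share no other randomness or entanglement.

The protocol has \emph{completeness} $c$ if on every true claim some state makes all nodes accept with probability at least $c$. It has \emph{soundness} $\sigma$ if on every false claim every state makes all nodes accept with probability at most $\sigma$.
\end{definition}

The certificate size $s$ and message size $m$ are the largest numbers of qubits in one certificate and in one message. We pad so that $s,m\ge1$. A protocol for a function $f$ on a path runs on nodes $v_0,\dots,v_r$, which know their positions. Node $v_0$ holds $x$, node $v_r$ holds $y$, and the claim is $f(x,y)=1$. In our lower bounds, $s$ refers only to the \emph{inner} nodes $v_1,\dots,v_{r-1}$.

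\begin{definition}\label{def:fooling}
A set $\mathcal F\subseteq f^{-1}(1)$ is a \emph{fooling set} if, for all distinct $(x,y),(x',y')\in\mathcal F$, we have $f(x,y')=0$ or $f(x',y)=0$.
\end{definition}

For example, the pairs $(x,x)$ form a fooling set of size $2^N$ for $\EQ_N$. The next definition names the quantity $D$ in \eqref{eq:goal}.

\begin{definition}
Let $K=(K_{x,y})$ be a family of operators on the certificate registers, and let $e$ be an edge of the path. The \emph{separation rank} $\sep_e(K)$ is the least $D$ such that
\[
K_{x,y}=\sum_{\alpha=1}^D L_\alpha(x)\otimes R_\alpha(y)\qquad\text{for all }x,y,
\]
where $L_\alpha(x)$ acts to the left of $e$ and $R_\alpha(y)$ acts to the right of $e$.
\end{definition}

Separation rank is subadditive, and does not increase when $K$ is multiplied by a scalar.

\subsection{The Acceptance Operator and Some Tools}
Consider a one-round protocol on the path. By purifying local operations, we may assume that $v_i$ applies an isometry $V_i$ from its certificate to a private register and its outgoing messages. It then measures a projector $Q_i$, which acts on its private register and its incoming messages and corresponds to accepting. The projectors $Q_i$ act on disjoint registers. With $V=\bigotimes_iV_i$, the \emph{acceptance operator} is
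\[
A=V^\dagger Q_0Q_1\cdots Q_rV.
\]
We have $0\preceq A\preceq I$, and $\norm A$ is the maximum probability that all nodes accept. Only $V_0,Q_0$ depend on $x$, and only $V_r,Q_r$ depend on $y$.

We use two results from the literature. The first is the small-error approximation of AND.

\begin{lemma}[\cite{KLS96,BCWZ99}]\label{lem:and}
For all integers $M,b\ge1$ there is a real polynomial $p$ of degree $O(\sqrt{Mb})$ with $p(0)=1$ and $\abs{p(i)}\le2^{-b}$ for $i=1,\dots,M$.
\end{lemma}

The second is the detectability lemma, in the form proved by Anshu, Arad and Vidick.

\begin{lemma}[\cite{AAV16}]\label{lem:dl}
Let $P_0,\dots,P_J$ be projectors, each commuting with all but at most $g$ of the others, and suppose $\sum_i(I-P_i)\succeq\gamma I$ with $\gamma\ge0$. Then their product, in any order, has squared norm at most $1/(1+\gamma/g^2)$.
\end{lemma}

The following lemma lets us pass from entangled certificates to product vectors. Its proof is a variant of the overlap argument in \cite{ALV12}.

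\begin{lemma}\label{lem:product}
Let $K$ be a sum of $D$ product operators on a bipartite space. There are unit product vectors $\varphi,\varphi'$ with $\abs{\bra{\varphi'}K\ket\varphi}\ge\norm K/D$.
\end{lemma}

\begin{proof}
Let $\beta$ be the maximum of $\abs{\bra{\varphi'}K\ket\varphi}$ over unit product vectors. For any such $\varphi$, the vector $K\ket\varphi$ has at most $D$ nonzero Schmidt coefficients, each at most $\beta$. So it is a combination of unit product vectors whose coefficients sum to at most $D\beta$. The same holds for $K^\dagger\ket\varphi$.

Let $\psi$ be a unit top eigenvector of $K^\dagger K$, and let $\varphi$ be a unit product vector that maximizes $\mu=\abs{\langle\psi|\varphi\rangle}$. Then
\[
\norm K^2\mu=\abs{\bra\psi K^\dagger K\ket\varphi}\le(D\beta)^2\mu .
\]
Since $\mu>0$, the lemma follows.
\end{proof}

\section{Our Lower Bound}\label{sec:lower}
All our lower bounds follow from one statement: a long enough stretch of the path must hold $\Omega(N)$ certificate qubits in total, up to one qubit per edge.

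\begin{definition}
A \emph{window} of length $\ell$ and width $m\ge1$ is a list $e_1,\dots,e_\ell$ of vertex-disjoint edges between inner nodes, ordered from left to right, each carrying at most $m$ qubits in each direction. Its \emph{load} $S$ is the total certificate size of the nodes that lie to the right of $e_1$ and to the left of $e_\ell$.
\end{definition}

Here the right endpoint of an edge lies to its right, and the left endpoint lies to its left. We say that a real polynomial $g$ \emph{separates} $c$ from $\sigma$ if
\[
0\le g\le1\text{ on }[0,1],\qquad g\le\tfrac18\text{ on }[0,\sigma],\qquad g\ge\tfrac12\text{ on }[c,1].
\]
For fixed $c>\sigma$, the Weierstrass approximation theorem gives such a polynomial of constant degree.

\begin{theorem}\label{thm:window}
There is an absolute constant $C$ for which the following holds. Let $f$ have a fooling set of size at least $2^N$. Consider a one-round protocol for $f$ whose completeness and soundness are separated by a polynomial of degree $\kappa\ge1$. Then every window of width $m$, load $S$ and length
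\[
\ell\ge C\kappa^2(m+\log2\kappa)^2
\]
satisfies $N\le16(S+\ell)$.
\end{theorem}

\begin{proof}
Let $g$ be the separating polynomial, and set
\[
T=40(S+\ell),\qquad t=\kappa T,\qquad D=2^{T/5}.
\]
We apply Lemma~\ref{lem:lowrank}, proved below, to the polynomial $g^T$. It gives a family $K$ with $\norm{K_{x,y}-g(A_{x,y})^T}\le8^{-T}$ for all $x,y$, and
\begin{equation}\label{eq:threeterms}
\log\sep_{e_1}(K)\le2S+C_0T\cdot\frac{\kappa(m+\log\ell)}{\sqrt\ell}+C_0\log(\kappa T),
\end{equation}
where $C_0$ is an absolute constant.

\paragraph{The rank is small.}
For large $C$, each term of \eqref{eq:threeterms} is at most $T/20$. This is immediate for the first. For the second, $(m+\log\ell)/\sqrt\ell$ is decreasing for $\ell\ge8$. At $\ell=C\kappa^2(m+\log2\kappa)^2$ we have $\log\ell\le\log C+4(m+\log2\kappa)$, so the fraction in \eqref{eq:threeterms} is at most $(5+\log C)/\sqrt C$. For the third, use $\kappa\le\ell\le T$ and $T\ge40C$. Hence $\sep_{e_1}(K)\le D$.

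\paragraph{The fooling set is small.}
By the choice of $g$, we have $\norm{K_{x,y}}\le2$ for all inputs, and
\[
\norm{K_{x,y}}\ge2^{-T-1}\ \text{ if }f(x,y)=1,\qquad \norm{K_{x,y}}\le2\cdot8^{-T}\ \text{ if }f(x,y)=0.
\]
Suppose the fooling set contains $D^2+1$ distinct pairs $(x_i,y_i)$. Apply Lemma~\ref{lem:product} to $K_{x_i,y_i}$ across $e_1$, and write the resulting vectors as $a_i\otimes b_i$ and $a_i'\otimes b_i'$, with all four factors of unit norm. Define
\[
B_{ij}=\bra{a_i'\otimes b_j'}K_{x_i,y_j}\ket{a_i\otimes b_j}
=\sum_{\alpha=1}^D\bra{a_i'}L_\alpha(x_i)\ket{a_i}\,\bra{b_j'}R_\alpha(y_j)\ket{b_j}.
\]
The matrix $B$ has rank at most $D$, and $\abs{B_{ii}}\ge2^{-T-1}/D$. For $i\ne j$, the fooling property gives $\abs{B_{ij}B_{ji}}\le4\cdot8^{-T}$.

As in the usual comparison of fooling sets with rank \cite{DHS96}, let $M_{ij}=B_{ij}B_{ji}/(B_{ii}B_{jj})$. Up to scaling rows and columns, $M$ is the entrywise product of $B$ and its transpose, so its rank is at most $D^2$. Its diagonal entries equal $1$, while the absolute values of the other entries in any row sum to at most
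\[
D^2\cdot16D^2\,2^{-T}=16\cdot2^{-T/5}<1.
\]
So $M$ is strictly diagonally dominant and has rank $D^2+1$, a contradiction. Therefore $2^N\le D^2=2^{16(S+\ell)}$.
\end{proof}

\subsection{Setup}
We now prepare the proof of Lemma~\ref{lem:lowrank}. Fix a window of length $\ell$, width $m$ and load $S$, and an integer $t\ge\ell$. Write $e_a=(v_{i_a},v_{i_a+1})$. We use the following notation.

\begin{itemize}
\item For $a\in[\ell]$, the projector $E_a=I-Q_{i_a}Q_{i_a+1}$ indicates that an endpoint of $e_a$ rejects. We write $Q_{\mathrm{rest}}$ for the product of the $Q_i$ over all nodes that are not endpoints of window edges.

\item For $Z\subseteq[\ell]$, let
\[
A[Z]=V^\dagger Q_{\mathrm{rest}}\prod_{a\in Z}E_a\;V.
\]

\item A \emph{word} of length $j$ is a sequence $(Z_1,\dots,Z_j)$ of subsets of $[\ell]$. Its \emph{weight} is $\sum_\tau\abs{Z_\tau}$, and its \emph{value} is $A[Z_1]\cdots A[Z_j]$. We write $F_{j,w}$ for the sum of the values of all words of length $j$ and weight $w$.
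\end{itemize}

Expanding $\prod_a(I-E_a)$ gives $A^j=\sum_w(-1)^wF_{j,w}$. We will keep only words of small weight, and adjust their coefficients.

By Lemma~\ref{lem:and} there is a polynomial $p$ of degree $\Delta$ such that
\begin{equation}\label{eq:p}
p(0)=1,\qquad\abs{p(i)}\le2^{-9t}\ \text{ for }i=1,\dots,t\ell,\qquad\Delta\le C_1t\sqrt\ell,
\end{equation}
where $C_1\ge1$ is an absolute constant. Expand it in the binomial basis as $p(z)=\sum_{w=0}^\Delta c_w\binom zw$. For $0\le j\le t$, define
\[
K_j=\sum_{w=0}^\Delta c_wF_{j,w}.
\]

\subsection{The Truncated Expansion}
We first show that $K_j$ is close to $A^j$. The proof needs no bound on the coefficients $c_w$.

\begin{lemma}\label{lem:error}
For all inputs and all $0\le j\le t$, we have $\norm{K_j-A^j}\le2^{-7t}$.
\end{lemma}

\begin{proof}
For a complex number $u$, let
\[
A(u)=V^\dagger Q_{\mathrm{rest}}\prod_{a=1}^\ell\bigl(I+(u-1)E_a\bigr)V=\sum_{Z\subseteq[\ell]}(u-1)^{\abs Z}A[Z].
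\]
Then $A(u)^j$ is a polynomial in $u$ with operator coefficients. We expand it around $0$ and around $1$:
\begin{equation}\label{eq:twoexpansions}
A(u)^j=\sum_{i=0}^{j\ell}Y_i\,u^i=\sum_{w=0}^{j\ell}F_{j,w}\,(u-1)^w.
\end{equation}
Since $A(0)=A$, we have $Y_0=A^j$. When $\abs u=1$, each factor $I+(u-1)E_a$ is unitary, so $\norm{A(u)^j}\le1$. The coefficient $Y_i$ is the average of $u^{-i}A(u)^j$ over the unit circle, and hence $\norm{Y_i}\le1$.

Comparing the two sides of \eqref{eq:twoexpansions} gives $F_{j,w}=\sum_i\binom iwY_i$. Consequently,
\[
K_j=\sum_{i=0}^{j\ell}p(i)\,Y_i .
\]
By \eqref{eq:p}, the term $i=0$ equals $A^j$, and the remaining terms have total norm at most $t\ell\,2^{-9t}\le t^22^{-9t}\le2^{-7t}$.
\end{proof}

\subsection{Cutting at a Light Edge}
Next we bound the separation rank of $K_j$. There are too many words to treat one at a time, so we sum them in classes.

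\begin{lemma}\label{lem:rank}
Let $\theta=C_1/\sqrt\ell$, and assume $\theta\le1$. For all $0\le j\le t$,
\[
\sep_{e_1}(K_j)\le\ell\,(\Delta+1)^2\cdot(e/\theta)^{\theta t}\cdot2^{(4m+1)\theta t}\cdot4^S.
\]
\end{lemma}

\begin{proof}
Call $a\in[\ell]$ \emph{light} in a word if it belongs to at most $\theta t$ of the sets $Z_\tau$. A word of weight at most $\Delta\le\theta t\ell$ has a light index. We classify such words by:
\begin{itemize}
\item the smallest light index $a$;
\item the set $\mathcal T=\{\tau:a\in Z_\tau\}$;
\item the weights $w^-$ and $w^+$ of the \emph{left part} $(Z_\tau^-)_\tau$ and the \emph{right part} $(Z_\tau^+)_\tau$, where $Z^-=Z\cap[1,a-1]$ and $Z^+=Z\cap[a+1,\ell]$.
\end{itemize}
The number of choices for $\mathcal T$ is at most $\sum_{i\le\theta t}\binom ti\le(e/\theta)^{\theta t}$. So there are at most $\ell(\Delta+1)^2(e/\theta)^{\theta t}$ classes. All words in a class have the same weight, and therefore the same coefficient in $K_j$. Fix a class, and let $F$ be the sum of the values of its words. It suffices to show that $\sep_{e_1}(F)\le2^{(4m+1)\theta t}4^S$.

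\paragraph{A single factor.}
Assign each register to the side of $e_a$ on which it was created, so that $V=V_L\otimes V_R$. For $i<i_a$ the projector $Q_i$ acts only on the left, and for $i>i_a+1$ it acts only on the right. Each of $Q_{i_a}$ and $Q_{i_a+1}$ acts on at most $m$ qubits of the opposite side, so it is a sum of at most $4^m$ product operators. Hence
\[
E_a=\sum_{\beta=1}^{\rho}X_\beta\otimes X'_\beta,\qquad1\le\rho\le16^m+1\le2^{4m+1}.
\]
These operators do not depend on the inputs, because $e_a$ joins two inner nodes. Set $X_0=X_0'=I$. Let $Q_{\mathrm{rest}}^L$ be the left factor of $Q_{\mathrm{rest}}$, and define
\[
L_\beta(Z^-)=V_L^\dagger\,Q^L_{\mathrm{rest}}\prod_{a'\in Z^-}E_{a'}\;X_\beta V_L .
\]
Define $R_\beta(Z^+)$ in the same way on the right, using $X'_\beta$. Then $L_\beta$ does not depend on $y$, $R_\beta$ does not depend on $x$, and
\[
A[Z]=\begin{cases}L_0(Z^-)\otimes R_0(Z^+),&a\notin Z,\\[2pt]\sum_{\beta=1}^\rho L_\beta(Z^-)\otimes R_\beta(Z^+),&a\in Z.\end{cases}
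\]

\paragraph{Summing over the class.}
Within the class, the left and right parts vary independently. The left part is any sequence of weight $w^-$ in which no index below $a$ is light, and the right part is any sequence of weight $w^+$. Thus
\[
F=\sum_{\beta_1,\dots,\beta_j}\Biggl(\sum_{\text{left parts}}\ \prod_{\tau=1}^jL_{\beta_\tau}(Z_\tau^-)\Biggr)\otimes\Biggl(\sum_{\text{right parts}}\ \prod_{\tau=1}^jR_{\beta_\tau}(Z_\tau^+)\Biggr),
\]
where $\beta_\tau$ ranges over $[\rho]$ for $\tau\in\mathcal T$ and is $0$ otherwise. It follows that $\sep_{e_a}(F)\le\rho^{\abs{\mathcal T}}\le2^{(4m+1)\theta t}$.

\paragraph{Moving the cut.}
At most $S$ certificate qubits lie between $e_1$ and $e_a$. Expand each left factor in a fixed basis of operators on these qubits. The basis has at most $4^S$ elements, which do not depend on $x$ and can be absorbed into the right factor. Hence $\sep_{e_1}(F)\le4^S\sep_{e_a}(F)$.
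\end{proof}

Combining the last two lemmas gives the approximation used in Theorem~\ref{thm:window}.

\begin{lemma}\label{lem:lowrank}
There is an absolute constant $C_0$ such that the following holds for $t\ge\ell\ge C_0$. Let $G$ be a polynomial of degree at most $t$ with $\abs G\le1$ on $[0,1]$. Then there is a family $K$ with $\norm{K_{x,y}-G(A_{x,y})}\le8^{-t}$ for all $x,y$, and
\[
\log\sep_{e_1}(K)\le2S+C_0\,\frac{t(m+\log\ell)}{\sqrt\ell}+C_0\log t.
\]
\end{lemma}

\begin{proof}
Write $G(\lambda)=\sum_{j=0}^t\gamma_j\lambda^j$. By Lagrange interpolation,
\[
G(\lambda)=\sum_{j=0}^tG(j/t)\prod_{i\ne j}\frac{t\lambda-i}{j-i},
\]
where $i$ ranges over $\{0,\dots,t\}$. The absolute values of the coefficients of $t\lambda-i$ sum to at most $2t$. Therefore
\[
\sum_j\abs{\gamma_j}\le\sum_{j=0}^t\frac{(2t)^t}{j!\,(t-j)!}=\frac{(4t)^t}{t!}\le(4e)^t\le11^t.
\]
Let $K=\sum_j\gamma_jK_j$. By Lemma~\ref{lem:error}, the error is at most $(11/128)^t\le8^{-t}$. The separation rank is at most $t+1$ times the bound of Lemma~\ref{lem:rank}. Taking logarithms, and using $\ell\le t$, $\Delta=O(t^2)$ and $\log(e/\theta)=O(\log\ell)$, gives the claim.
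\end{proof}

\subsection{Compressing the Messages}
Theorem~\ref{thm:window} concerns one round and short messages. The next lemma reduces the general case to this one.

\begin{lemma}\label{lem:compress}
Let $d\ge1$ be an integer, let $w=2\nu d$, and assume $r\ge2w$. Suppose $f$ has a $\nu$-round protocol on a path of length $r$ with certificate size $s$, completeness $c$ and soundness $\sigma$. Then $f$ has a one-round protocol on a path with $\lfloor(r+1)/w\rfloor$ nodes, with certificate size at most $ws$, message size at most $2ws$, completeness $c$ and soundness $\sigma+1/d$.
\end{lemma}

\begin{proof}
Divide the path into blocks of $w$ consecutive nodes, adding any leftover nodes to the last block. Each block becomes one node of the new path and receives the certificates of its members.

Every block except the last consists of $d$ groups of $2\nu$ consecutive nodes. It picks one of its groups uniformly at random, declares the nodes of that group \emph{ignored}, and cuts the path at the middle edge of the group. It then sends its choice, together with its certificates to the right of the cut, to the next block. This takes at most $ws+\lceil\log d\rceil\le2ws$ qubits.

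The cuts divide the old path into segments, and each block now holds the certificates of one segment. It runs the old protocol on that segment in its own memory, replacing messages from outside the segment by a fixed state. It accepts if every node of the segment that is not ignored accepts.

In the Heisenberg picture, the verdict of a node after $\nu$ rounds is a projector on the initial registers within distance $\nu$, determined by the operations in its backward lightcone. For a node that is not ignored, this lightcone lies inside its segment. So these commuting projectors are the same in the old protocol and in the simulation, and the verdicts they describe have the same joint distribution.

Fix a certificate state, and let $\mathcal R$ be the random set of rejecting nodes in a run of the old protocol that is independent of the cuts. The new protocol accepts with the probability that every node of $\mathcal R$ is ignored. Each fixed node is ignored with probability at most $1/d$, so this probability lies between $\Pr[\mathcal R=\emptyset]$ and $\Pr[\mathcal R=\emptyset]+1/d$.
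\end{proof}

\subsection{Deriving the Bounds}
A path of length at least $2\ell+1$ contains the window $(v_1,v_2),(v_3,v_4),\dots,(v_{2\ell-1},v_{2\ell})$, whose load is at most $2s\ell$. So for a one-round protocol with certificate size $s$ and message size $m$, Theorem~\ref{thm:window} gives
\begin{equation}\label{eq:dichotomy}
r\le2\ell\quad\text{or}\quad N\le16(2s+1)\ell,\qquad\text{where }\ell=\bigl\lceil C\kappa^2(m+\log2\kappa)^2\bigr\rceil.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r$ exceeds a large constant. Apply Lemma~\ref{lem:compress} with $d=\lceil2/(c-\sigma)\rceil$. The new path has length $\Omega(r)$, its certificates and messages have size $O(s)$, and we may take $\kappa=O(1)$. By \eqref{eq:dichotomy}, either $r=O(s^2)$ or $N=O(s^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoffs}]
For (a), let the total size be at most $wr$, where $w\ge1$. Put $m=\lceil8w\rceil$, and let $\ell=O(w^2)$ be as in \eqref{eq:dichotomy}. If $r<16\ell$, then $w=\Omega(\sqrt r)$. Otherwise there are at least $r/(8\ell)$ disjoint intervals of $4\ell$ inner nodes. In one of them, the certificates and internal messages have total size at most $8\ell w$. This interval contains $2\ell$ disjoint edges, of which at least $\ell$ carry at most $m$ qubits. These form a window of load at most $8\ell w$, so Theorem~\ref{thm:window} gives $N=O(w^3)$.

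Part (b) is \eqref{eq:dichotomy} with $\kappa=O(1)$.

For (c), we may assume $\delta\le1/2$. Let $\sigma=1-\delta$ and $d=\lceil\sqrt{2/\delta}\rceil$, and let $\mathsf T_d$ be the Chebyshev polynomial of degree $d$. It is bounded by $1$ on $[0,1]$, is increasing beyond $1$, and satisfies $\mathsf T_d(1/\sigma)\ge1+d^2\delta\ge3$. Hence $(\mathsf T_d(\lambda/\sigma)/\mathsf T_d(1/\sigma))^2$ separates $1$ from $\sigma$, and has degree $\kappa=O(\delta^{-1/2})$.

If $r>2\ell$, then \eqref{eq:dichotomy} gives $N\le16(2b+1)\ell\le16(b+1)r$, contrary to the hypothesis. So $r=O(\kappa^2(b+\log2\kappa)^2)$. If $\kappa\le r$, this is the claimed bound on $\delta$. If $\kappa>r$, then $\delta=O(1/r^2)$.
\end{proof}

\section{A Protocol Whose Cost Does Not Depend on the Distance}\label{sec:upper}
In this section we prove Theorem~\ref{thm:upper} and Corollary~\ref{cor:sym}. Following \cite{JM26}, we arrange the tests along a chain and obtain soundness from the detectability lemma. The states and the tests differ from theirs.

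\subsection{Construction}
Let $\F$ be the field with $q=16$ elements, and let $k=\lceil\sqrt N/2\rceil$. Fix an additive injection of $\{0,1\}^N$ into $\F^{k\times k}$, and let $X_v$ be the image of $x_v$. The claim to be verified becomes $\sum_vX_v=0$.

A \emph{site} is a register of $8k$ qubits with basis $\{\ket w:w\in\F^{2k}\}$. For a subspace $U\subseteq\F^{2k}$, let $\ket U$ be the uniform superposition over $U$. We use three kinds of projectors as tests.
\begin{itemize}
\item $\Sub(U)$ acts on one site, and projects onto the span of $\{\ket w:w\in U\}$.
\item $\Inv(U)$ acts on one site, and is the average of the translations $\ket w\mapsto\ket{w+u}$ over $u\in U$.
\item $\Mix$ acts on two sites, and is the average of the maps
\[
\ket{w,w'}\mapsto\ket{\alpha w+\beta w',\ \gamma w+\delta w'}\qquad\text{over }\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in\GL_2(\F).
\]
\end{itemize}
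For $X\in\F^{k\times k}$, let $U_X=\{(a,Xa):a\in\F^k\}$, and let $\Sh_X$ be the unitary $\ket{(a,b)}\mapsto\ket{(a,b+Xa)}$ on one site. The \emph{twisted} test is
\[
\Mix_X=(I\otimes\Sh_X)\,\Mix\,(I\otimes\Sh_X)^\dagger .
\]
The verifier runs ten copies of Algorithm~\ref{alg:verifier} in parallel, and a node accepts if it accepts in all of them.

\medskip
\begin{algorithm}[H]
\caption{Verification at a node $v$ with children $u_1,\dots,u_d$}\label{alg:verifier}
\KwIn{A matrix $X_v\in\F^{k\times k}$.}
\KwCert{Four sites $\mathsf a'_v,\mathsf a_v,\mathsf b_v,\mathsf b'_v$.}
\BlankLine
measure $\Mix$ on $(\mathsf a'_v,\mathsf a_v)$ and on $(\mathsf b_v,\mathsf b'_v)$\;
\eIf{$v$ is the root}{measure $\Sub(U_0)$ on $\mathsf a'_v$ and $\Inv(U_0)$ on $\mathsf b'_v$\;}{send $\mathsf a'_v$ and $\mathsf b'_v$ to the parent\;}
receive the children's sites, and split the list $\mathsf a_v,\mathsf a'_{u_1},\mathsf b'_{u_1},\dots,\mathsf a'_{u_d},\mathsf b'_{u_d},\mathsf b_v$ into $d+1$ consecutive pairs\;
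measure $\Mix_{X_v}$ on the first pair and $\Mix$ on each of the others\;
accept if every test passed\;
\end{algorithm}
\medskip

The protocol takes one round, and its certificates and messages have $O(k)=O(\sqrt N)$ qubits.

\subsection{Correctness of the Protocol}
The analysis reduces to the following chain of tests.

\begin{definition}
For subspaces $U,U'\subseteq\F^{2k}$ and $J\ge2$, the \emph{$(U,U')$-chain} on $J$ sites consists of $P_0=\Sub(U)$ on site $1$, of $P_i=\Mix$ on sites $i,i+1$ for $1\le i<J$, and of $P_J=\Inv(U')$ on site $J$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Order the sites along an Euler tour of the tree. That is, the list of a node $v$ consists of $\mathsf a'_v,\mathsf a_v$, then the lists of $u_1,\dots,u_d$, and then $\mathsf b_v,\mathsf b'_v$. Number the sites $1,\dots,J$ according to the list of the root. Algorithm~\ref{alg:verifier} measures exactly one test on each pair of consecutive sites, and one test on each end site.

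Let $Y_i$ be the sum of the matrices $X_v$ whose twisted test acts on a pair $(j,j+1)$ with $j<i$. Then $Y_1=0$ and $Y_J=X\coloneqq\sum_vX_v$. Let $W=\bigotimes_i\Sh_{Y_i}$. Since $\Sh_Y$ is induced by a linear map, $\Sh_Y\otimes\Sh_Y$ commutes with $\Mix$. Also $\Sh_{Y+Y'}=\Sh_Y\Sh_{Y'}$. Hence the map $P\mapsto W^\dagger PW$ sends every two-site test to $\Mix$, fixes the test on site $1$, and sends the test on site $J$ to $\Inv(U_{-X})$. In other words, it turns the tests into the $(U_0,U_{-X})$-chain.

If $X=0$, every projector of this chain fixes $\ket{U_0}^{\otimes J}$. So the product state $W\ket{U_0}^{\otimes J}$ is accepted with certainty.

If $X\ne0$, then $U_{-X}\not\subseteq U_0$, and Lemma~\ref{lem:gap} below gives $\sum_i(I-P_i)\succeq I/2$. The maximum probability that all tests pass is the squared norm of the product of the $P_i$, in the order of measurement. By Lemma~\ref{lem:dl} with $g=2$, it is at most $8/9$. The acceptance operator of ten parallel copies is the tenth tensor power of that of one copy, so the soundness is at most $(8/9)^{10}<1/3$.
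\end{proof}

\subsection{The Chain Has a Constant Gap}
For projectors $P,P'$, let $P\wedge P'$ be the projector onto the intersection of their ranges. We bound the angles between neighboring tests, and deduce a gap by squaring the Hamiltonian. This method is standard for spin chains \cite{FNW92} and for averages over subgroups \cite{DJ02,Kas11}.

\begin{lemma}\label{lem:angle}
In every $(U,U')$-chain, $\norm{P_iP_{i+1}-P_i\wedge P_{i+1}}\le1/4$ for all $0\le i<J$.
\end{lemma}

\begin{proof}
We treat the two ends first, and then the interior.

\paragraph{The left end.}
Decompose the space of the first two sites according to the $\GL_2(\F)$-orbit of $(w,w')$. On each orbit, $P_1$ projects onto the uniform superposition and $P_0$ is diagonal. If $w,w'\in U$, then $P_0$ is the identity on the orbit, and $P_0P_1=P_0\wedge P_1$ there.

Otherwise, choose a linear functional $\lambda$ that vanishes on $U$ and has $(\lambda(w),\lambda(w'))\ne0$. For a uniformly random point of the orbit, this pair is uniform in $\F^2\setminus\{0\}$. Its first coordinate vanishes with probability $1/(q+1)$. So on this orbit $\norm{P_0P_1}\le1/\sqrt{17}$, and in particular $P_0\wedge P_1=0$.

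\paragraph{The right end.}
Apply the Fourier transform of the additive group $\F^{2k}$ to each site. It replaces the action of a matrix in $\GL_2(\F)$ by that of its inverse transpose, so it preserves $\Mix$. It turns $\Inv(U')$ into $\Sub(U'^\perp)$. The previous case now applies, with the two sites exchanged.

\paragraph{The interior.}
The group $\Gamma=\GL_3(\F)$ acts on three consecutive sites by taking linear combinations. For a subgroup $\Gamma'$, write $P_{\Gamma'}$ for the average over $\Gamma'$. The two tests are $P_{\Gamma_1}$ and $P_{\Gamma_2}$, where $\Gamma_1$ and $\Gamma_2$ are the upper-left and lower-right copies of $\GL_2(\F)$. We show that
\begin{equation}\label{eq:angle}
\norm{P_{\Gamma_1}P_{\Gamma_2}-P_\Gamma}\le1/\sqrt q=1/4,
\end{equation}
which also implies $P_{\Gamma_1}\wedge P_{\Gamma_2}=P_\Gamma$. It suffices to prove \eqref{eq:angle} in the regular representation, since that contains every irreducible one.

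Let $\Theta$ be the group of diagonal matrices. It normalizes $\Gamma_1$ and $\Gamma_2$, and $P_\Theta=P_{\Theta\cap\Gamma_1}P_{\Theta\cap\Gamma_2}$. Therefore
\[
P_{\Gamma_1}P_{\Gamma_2}=P_{\Gamma_1}P_\Theta P_{\Gamma_2}=P_{\Gamma_1\Theta}P_{\Gamma_2\Theta}.
\]
So the left side of \eqref{eq:angle} is the second normalized singular value of the bipartite graph on $\Gamma/\Gamma_1\Theta$ and $\Gamma/\Gamma_2\Theta$ in which intersecting cosets are adjacent.

Identify an element of $\Gamma$ with its columns $(z_1,z_2,z_3)$, and work in the projective plane over $\F$. Its two cosets correspond to the pairs
\[
(p,\Lambda)=(\langle z_3\rangle,\langle z_1,z_2\rangle)\qquad\text{and}\qquad(p',\Lambda')=(\langle z_1\rangle,\langle z_2,z_3\rangle),
\]
each consisting of a point and a line not through it. Two such pairs are adjacent exactly when $p\in\Lambda'$ and $p'\in\Lambda$, since we may then take $z_2$ to span $\Lambda\cap\Lambda'$. Given $(p,\Lambda)$, there are $q+1$ choices for $p'$ and then $q$ choices for $\Lambda'$. So the graph is regular of degree $q(q+1)$.

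Let $B$ be the point--line incidence matrix of the plane. The matrix $BB^{\mathsf T}$ equals $qI$ plus the all-ones matrix, so the singular values of $B$ are $q+1$, once, and $\sqrt q$. After reordering columns, the biadjacency matrix of our graph is a submatrix of $B\otimes B^{\mathsf T}$. Passing to a submatrix does not increase the second singular value, which is therefore at most $(q+1)\sqrt q$. Dividing by the degree gives \eqref{eq:angle}.
\end{proof}

\begin{lemma}\label{lem:gap}
If $U'\not\subseteq U$, then the $(U,U')$-chain satisfies $\sum_{i=0}^J(I-P_i)\succeq I/2$.
\end{lemma}

\begin{proof}
Let $h_i=I-P_i$ and $H=\sum_ih_i$. We first claim that
\begin{equation}\label{eq:anticomm}
h_ih_{i+1}+h_{i+1}h_i\succeq-\tfrac14(h_i+h_{i+1}).
\end{equation}
By Jordan's lemma, the space splits into a part where $h_i$ and $h_{i+1}$ commute and two-dimensional blocks where both have rank one. On the commuting part, the left side is positive semidefinite. On the other blocks, Lemma~\ref{lem:angle} shows that both eigenvalues of $h_i+h_{i+1}$ are at least $3/4$. The left side equals $(h_i+h_{i+1})^2-(h_i+h_{i+1})$, so \eqref{eq:anticomm} follows.

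If $\abs{i-j}\ge2$, then $h_i$ and $h_j$ act on disjoint sites, and $h_ih_j\succeq0$. Summing \eqref{eq:anticomm} over $i$ thus gives $H^2\succeq H/2$. It remains to show that $H$ has no kernel.

Suppose a nonzero vector $\psi$ is fixed by every $P_i$. The group $\GL_2(\F)$ contains the swap, so $\psi$ is invariant under all permutations of the sites. Since $P_0\psi=\psi$, every tuple $(w_1,\dots,w_J)$ in the support of $\psi$ has all its entries in $U$. Since $P_J\psi=\psi$, the support is closed under adding a vector of $U'$ to $w_J$. Hence $U'\subseteq U$, a contradiction.
\end{proof}

\subsection{Graph Symmetry}
As usual, the nodes have distinct identifiers of $O(\log n)$ bits.

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
For the upper bound, the prover gives every node the list of all identifiers and a non-identity permutation $\pi$ of this list. It also certifies a rooted spanning tree and the number of nodes, using $O(\log n)$ bits \cite{KKP10,GS16}. Each node measures this classical part first. It checks that the list contains its own identifier and has the certified length, and that its neighbors hold the same list and permutation.

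Node $v$ forms the $n\times n$ matrix over $\F_2$ given by
\[
x_v=\sum_{u\sim v}\bigl(\mathbf 1_{v,u}+\mathbf 1_{\pi(v),\pi(u)}\bigr),
\]
where $\mathbf 1_{v,u}$ has a single nonzero entry, at position $(v,u)$. The sum $\sum_vx_v$ vanishes exactly when $\pi$ is an automorphism. The nodes verify this by Theorem~\ref{thm:upper} with $N=n^2$, using $O(n)$ further qubits. Algorithm~\ref{alg:verifier} needs its input only after the communication, so all checks fit in the same round. If the classical part is invalid, some node rejects with certainty.

For the lower bounds, let $k=\lfloor n/3\rfloor$. Almost all graphs on $k$ vertices are $2$-connected and have no nontrivial automorphism \cite{ER63}. So there are pairwise non-isomorphic graphs $G_x$ with both properties, indexed by $x\in\{0,1\}^N$ for some $N=\Omega(n^2)$. As in \cite{GS16}, join the first vertex of $G_x$ to the first vertex of $G_y$ by a path through the remaining $n-2k$ vertices, with identifiers that do not depend on $x,y$.

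If $x=y$, reflecting the path is a nontrivial automorphism. If $x\ne y$, then $G_x$ and $G_y$ are the only blocks with more than two vertices, and they are not isomorphic. So every automorphism fixes both of them pointwise, and hence fixes the path.

A protocol for $\SYM$ therefore gives a protocol for $\EQ_N$ on a path of length $\Theta(n)$, in which the endpoints simulate $G_x$ and $G_y$. The two lower bounds follow from Theorem~\ref{thm:main} and Theorem~\ref{thm:tradeoffs}(b), neither of which restricts the certificates of the endpoints.
\end{proof}

\end{document}
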